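# Jacobi–Perron expansions with few breaks are transcendental or periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two combinatorial transcendence criteria for the Jacobi–Perron algorithm. The first extends the Maillet–Baker theorem on quasi-periodic continued fractions to every dimension, for any exponential growth of the numbers of repetitions. The second shows that a pair whose expansion is a characteristic Sturmian word has a transcendental coordinate. Both apply to classes of automatic expansions.

## 1. Introduction and results

Very little is known about the Jacobi–Perron expansion of a vector of algebraic numbers. Even for a basis of a cubic field, it is open whether the expansion must be ultimately periodic [13]. It is natural to ask whether it can at least be neither periodic nor close to periodic.

For ordinary continued fractions, this question goes back to Maillet [15] and Baker [5], who studied expansions made of long periodic stretches. Their results were sharpened in [2]. Sturmian expansions were treated in [3], and all expansions of linear complexity by Bugeaud [8].

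In higher dimension, Tamura [22] gave explicit transcendental examples, and the first general criteria are due to Accossato, Murru and Romeo [1]. These concern rapidly growing partial quotients and, in dimension two, quasi-periodic expansions, which they treat by approximation with cubic irrationals. Here we solve the Maillet–Baker problem for finitely many blocks in every dimension. We also obtain what seem to be the first results on Sturmian and automatic expansions.

Let $m\ge1$ and $\alpha=\alpha_0\in\mathbf R^m$. The Jacobi–Perron algorithm is defined by
$$
a_n^{(i)}=\lfloor\alpha_n^{(i)}\rfloor,\qquad
\alpha_{n+1}=\frac1{\{\alpha_n^{(m)}\}}\bigl(1,\{\alpha_n^{(1)}\},\dots,\{\alpha_n^{(m-1)}\}\bigr).
$$
We always assume that no $\alpha_n^{(m)}$ is an integer. We regard $a_n=(a_n^{(1)},\dots,a_n^{(m)})$ as a letter and call the infinite word $\mathbf a=a_1a_2\dots$ the *expansion* of $\alpha$. By Perron's admissibility conditions [19], every word with $a_n^{(1)}\ge1$ and $a_n^{(1)}>a_n^{(i)}\ge0$ for $i\ge2$ is an expansion.

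We call $\alpha$ *algebraic* if all its coordinates are algebraic, and *transcendental* otherwise. No assumption is made on the degrees of the coordinates or on their linear independence.

For $r\ge1$, we count the breaks of the period $r$ by
$$
\Delta(r,N)=\operatorname{Card}\{1\le n\le N: a_n\ne a_{n+r}\}.
$$

**Theorem 1.1.** *Let $\alpha\in\mathbf R^m$ be algebraic, with an expansion that is bounded and not ultimately periodic. Then, for every $r\ge1$,*
$$
\lim_{N\to\infty}\frac{\Delta(r,N)}{\log N}=+\infty .
$$

**Theorem 1.2.** *Assume that the expansion of $\alpha\in\mathbf R^m$ is not ultimately periodic and has the form*
$$
\mathbf a=U_1^{\lambda_1}U_2^{\lambda_2}U_3^{\lambda_3}\dots,
$$
*where the $U_k$ belong to a finite set of non-empty words and the $\lambda_k$ are positive integers. If $\limsup_{k\to\infty}\lambda_k^{1/k}>1$, then $\alpha$ is transcendental.*

In particular, the condition $\liminf\lambda_{k+1}/\lambda_k>1$, obtained for $m=1$ in [2], suffices in every dimension. Each periodic stretch may be an arbitrarily small fixed fraction of the prefix that precedes it.

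Let $S_0,S_1$ be distinct letters and $(e_k)_{k\ge1}$ positive integers. The limit of the words $S_{k+1}=S_k^{e_k}S_{k-1}$ is called a *characteristic Sturmian word*. The Fibonacci word is the simplest example.

**Theorem 1.3.** *If the expansion of $\alpha\in\mathbf R^2$ is a characteristic Sturmian word, then $\alpha$ is transcendental.*

We do not settle whether every automatic expansion (see [4]) of an algebraic vector is ultimately periodic. The last two theorems prove this in two cases.

**Theorem 1.4.** *Assume that the expansion of $\alpha\in\mathbf R^m$ is automatic and not ultimately periodic. If $\liminf_{N\to\infty}\Delta(r,N)/N=0$ for some $r\ge1$, then $\alpha$ is transcendental.*

This covers, for instance, the Baum–Sweet and Cantor sequences. Let $p(n)$ denote the number of distinct factors of length $n$ of $\mathbf a$.

**Theorem 1.5.** *Let $B,E\ge1$. Let $\alpha\in\mathbf R^m$ be algebraic, with an expansion that is not ultimately periodic and satisfies*
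$$
a_n^{(1)}\ge B,\qquad a_n^{(i)}\le E\,B^{(m+1-i)/m}\qquad(n\ge1,\ 1\le i\le m).
$$
*Then*
$$
\liminf_{n\to\infty}\frac{p(n)}n\ge\frac{\log B}{(m+1)^3\log(E+1)} .
$$

Automatic words satisfy $p(n)=O(n)$. Thus, if we take any automatic word over $\mathbf Z_{\ge0}^m$ that is not ultimately periodic, and add a sufficiently large integer to the first coordinate of every letter, we get the expansion of a transcendental vector.

Theorems 1.1, 1.2 and 1.4 follow from the criterion of Section 3. Its new ingredient is a lower bound for sums of units with varying coefficients, whose exponent does not depend on the number of terms. Theorems 1.3 and 1.5 follow from the criterion of Section 5, which extends the method of [8] to larger matrices.

## 2. Auxiliary results

Set $d=m+1$. We use Euclidean norms and the associated operator norm. To a letter $a$ we attach the matrix $M(a)\in\mathrm{GL}_d(\mathbf Z)$ defined by
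$$
M(a)(y_1,\dots,y_d)^T=(a^{(1)}y_1+y_2,\ \dots,\ a^{(m)}y_1+y_d,\ y_1)^T .
$$
We extend $M$ multiplicatively to words and put $M_n=M(a_1\dots a_n)$. The singular values of a matrix are denoted by $\sigma_1\ge\dots\ge\sigma_d$.

Let $v=(\alpha_1^{(1)},\dots,\alpha_1^{(m)},1)^T$, and set
$$
\psi_n=M_n^{-1}v,\qquad x_n=\psi_n/|\psi_n| .
$$
By the definition of the algorithm, $x_n$ is a positive multiple of $(\alpha_{n+1},1)^T$. Hence, if $\mathbf a$ is not ultimately periodic,
$$
x_j\wedge x_{j'}\ne0\qquad(j\ne j').\tag{2.1}
$$
A *repetition* is a triple $(j,j',u)$ with $0\le j<j'$ and $a_{j+i}=a_{j'+i}$ for $1\le i\le u$.

**Lemma 2.1.** *Assume that $\mathbf a$ is bounded. With $c>0$ and implied constants depending only on $\alpha$, the following hold.*

(i) *For every factor $WW'$ of $\mathbf a$ and every $n\ge 0$,*
$$
|M(W)x_n|\asymp\|M(W)\|,\qquad \|M(WW')\|\asymp\|M(W)\|\,\|M(W')\|,\qquad |\psi_n|\asymp\|M_n\|^{-1}.
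$$

(ii) *If $(j,j',u)$ is a repetition and $U=a_{j+1}\dots a_{j+u}$, then*
$$
|x_j\wedge x_{j'}|\ll\frac{\sigma_2(M(U))}{\sigma_1(M(U))}\qquad\text{and}\qquad|x_j\wedge x_{j'}|\ll e^{-cu}.
$$

(iii) *If $\ell$ is a row vector with $\ell v=0$, then $|\ell M_n|\ll|\ell|\,\sigma_2(M_n)$.*

*Proof.* Each $M(a_n)$ is entrywise at least $M((1,0,\dots,0))$, whose $2m$-th power is positive. So any product of $2m$ consecutive matrices has positive bounded integer entries, and all coordinates of all $x_n$ are $\gg1$. This gives the first estimate of (i). The other two follow, since $M(a_{n+1}\dots a_{n'})x_{n'}$ is a positive multiple of $x_n$.

In (ii), the vectors $x_j$ and $x_{j'}$ are proportional to $M(U)x_{j+u}$ and $M(U)x_{j'+u}$. The first bound follows from (i) and $\|\wedge^2M\|=\sigma_1\sigma_2$. The second follows from Birkhoff's theorem [6] that a positive matrix contracts the Hilbert metric by a factor less than $1$.

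Finally, for a unit vector $y$,
$$
|\ell M_ny|\le|\ell|\,|M_ny\wedge x_0|\ll|\ell|\,\frac{|M_ny\wedge M_nx_n|}{\sigma_1(M_n)}\le|\ell|\,\sigma_2(M_n).\qquad\square
$$

For a number field $K$, we normalise the archimedean absolute values by $|x|_w=|\iota_w(x)|^{d_w}$. Here $\iota_w$ is a corresponding embedding, and $d_w$ is $1$ or $2$ according as $w$ is real or complex. We write $H(z)$ for the largest modulus of a conjugate of a coordinate of $z$.

**Theorem 2.2 (Schmidt's Subspace Theorem; see [7, Chapter 7]).** *For each archimedean place $w$ of $K$, extended to $\overline{\mathbf Q}$, let $L_{w,1},\dots,L_{w,N}$ be linearly independent linear forms in $N$ variables with algebraic coefficients. For every $\varepsilon>0$, the non-zero $z\in\mathcal O_K^N$ with*
$$
\prod_w\prod_{i=1}^N|L_{w,i}(z)|_w\le H(z)^{-\varepsilon}
$$
*lie in finitely many proper subspaces of $K^N$.*

When $N=1$, the product on the left is bounded below by a positive constant, and this replaces Theorem 2.2 in the arguments below.

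## 3. Transcendence criterion for nearly periodic expansions

The next statement is related to the lower bounds for sums of units in [11]. What matters is that the exponent is independent of $s$ and linear in $g$. The proof uses the polynomial growth argument of Steinmetz, familiar from the theory of moving targets [20], and a choice of bases in the spirit of Corvaja and Zannier [10].

**Proposition 3.1.** *Let $K\subset\mathbf C$ be a number field of degree $k$. Let $g\ge1$, and let $P_1,\dots,P_s\in K[Y_1,\dots,Y_n]$ have total degree at most $g$. Let $h_\nu\to\infty$, and let $y_\nu\in\mathcal O_K^n$ and $t_{1,\nu},\dots,t_{s,\nu}\in\mathcal O_K$ satisfy*
$$
H(y_\nu)\le e^{h_\nu},\quad |t_{i,\nu}|\ge1,\quad \log H(t_{i,\nu})=O(h_\nu),\quad \log|\mathrm N_{K/\mathbf Q}(t_{i,\nu})|=o(h_\nu).
$$
*Put $\Lambda_\nu=\sum_iP_i(y_\nu)\,t_{i,\nu}$. Then, for every large $\nu$, either $\Lambda_\nu=0$ or*
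$$
|\Lambda_\nu|\ge\exp(-2^{n+3}kg\,h_\nu).
$$

*Proof.* Suppose not. After extracting a subsequence, we have
$$
0<|\Lambda_\nu|<\exp(-2^{n+3}kg\,h_\nu)\tag{3.1}
$$
for all $\nu$. Fix a non-principal ultrafilter on the indices. We say "almost all $\nu$" for a set belonging to it. Sequences in $K$, identified when they agree for almost all $\nu$, form a field containing $K$. Let $y$, $t=(t_1,\dots,t_s)$ and $\Lambda\ne0$ be the classes of our sequences.

Let $T_D$ be the $K$-span of the monomials $t^b$ with $|b|\le D$. Let $V(g,D)$ be the $K$-span of the $y^at^b$ with $|a|\le g$ and $|b|\le D$.

**Claim.** *There is a $D$ such that $\dim V(2g,D+1)\le2^{n+1}\dim V(g,D)$.*

*Proof of the Claim.* Put $F=K(t)$, and let $\rho(g)$ be the dimension of the $F$-span of the $y^a$ with $|a|\le g$. Order the exponents by degree, then lexicographically. Call $a$ *standard* if $y^a$ is not an $F$-linear combination of earlier monomials. Then $\rho(g)$ is the number of standard $a$ with $|a|\le g$.

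If $a$ is not standard, neither is $a+a'$ for any $a'\in\mathbf Z_{\ge0}^n$. Thus the map $a\mapsto\lfloor a/2\rfloor$, which is at most $2^n$ to one, preserves standard exponents. Hence
$$
\rho(2g)\le2^n\rho(g).
$$

Clearly $\dim V(g,D)\ge\rho(g)\dim T_D$. Now express the $y^a$ with $|a|\le2g$ in an $F$-basis of their span, and multiply by a common denominator in $K[t]$. This gives a $D_0$, independent of $D$, with
$$
\dim V(2g,D+1)\le\rho(2g)\dim T_{D+D_0}.
$$
Since $1\le\dim T_D\le(D+1)^s$, some $D$ satisfies $\dim T_{D+D_0}\le2\dim T_D$. The Claim follows. $\square$

Fix such a $D$, and put $N=\dim V(2g,D+1)$ and $N'=\dim V(g,D)$. Give the monomial $y^at^b$ the *weight* $|t_\nu^b|$. The finitely many weights with $|b|\le D+1$ are ordered in the same way for almost all $\nu$.

Run through the monomials generating $V(2g,D+1)$ by decreasing weight, and keep each one that is $K$-linearly independent of those already kept. We get a basis $z_1,\dots,z_N$. Every generating monomial is a combination of basis elements of at least its own weight. Let $\tau_i$ be the factor $t^b$ of $z_i$. Choose also a basis of monomials $z'_1,\dots,z'_{N'}$ of $V(g,D)$, with corresponding factors $\tau'_i$.

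We can write
$$
\Lambda z'_i=L_i(z_1,\dots,z_N)\qquad(1\le i\le N'),
$$
with linear forms $L_i$ over $K$. They are independent because $\Lambda\ne0$. Since all $|t_{l,\nu}|\ge1$, the form $L_i$ involves only basis elements of weight at least $|\tau'_{i,\nu}|$.

Choose a non-zero maximal minor of the matrix of the $L_i$, and a non-zero term in its expansion. After renumbering the $z_i$ accordingly, the forms
$$
L_1,\dots,L_{N'},\ X_{N'+1},\dots,X_N\tag{3.2}
$$
are independent, and $|\tau'_{i,\nu}|\le|\tau_{i,\nu}|$ for $i\le N'$ and almost all $\nu$.

Take the forms (3.2) at the place $w_0$ given by $K\subset\mathbf C$, and the coordinate forms at the other archimedean places. Evaluate them at $z_\nu\in\mathcal O_K^N$. For almost all $\nu$,
$$
|L_{w,i}(z_\nu)|_w\le e^{2gd_wh_\nu}|\tau_{i,\nu}|_w ,
$$
and for $w=w_0$ and $i\le N'$ the right side may be multiplied by $|\Lambda_\nu|$. We have $\prod_w|\tau_{i,\nu}|_w=e^{o(h_\nu)}$ and $N'\ge2^{-n-1}N$. So (3.1) gives
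$$
\prod_w\prod_i|L_{w,i}(z_\nu)|_w\le|\Lambda_\nu|^{N'}e^{2kgNh_\nu+o(h_\nu)}\le e^{-2kgNh_\nu+o(h_\nu)}.
$$
As $\log H(z_\nu)=O(h_\nu)$, Theorem 2.2 shows that almost all $z_\nu$ lie in one proper subspace of $K^N$. This contradicts the independence of $z_1,\dots,z_N$. $\square$

A finite word *has period $r$* if any two of its letters at distance $r$ are equal. We say that $\mathbf a$ satisfies **Condition (P)** if there are integers $r,f\ge1$ with the following property. For every $\varepsilon>0$ there are integers $g,s\ge1$ such that, for arbitrarily large $h$, one can find a repetition $(j,j',u)$ and a set $\mathcal J$ of at most $f$ words of length at most $h$ satisfying:

(i) $gh\le\varepsilon u$ and $j'\le sh$;

(ii) each of $a_1\dots a_j$ and $a_1\dots a_{j'}$ is a concatenation, in any order, of at most $g$ words from $\mathcal J$ (counted with multiplicity) and at most $s$ words of period $r$.

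**Theorem 3.2.** *If the expansion of $\alpha$ is bounded, is not ultimately periodic, and satisfies Condition (P), then $\alpha$ is transcendental.*

*Proof.* Assume that $\alpha$ is algebraic. Let $K$ be generated by the coordinates of $v$ and the eigenvalues of the matrices $M(U)$, where $U$ runs through the factors of length $r$. These eigenvalues are units. By the Perron–Frobenius theorem, the spectral radius $\mu_U$ of $M(U)$ is one of them. For $\lambda\ge1$, the Jordan decomposition gives
$$
\mu_U^\lambda\,M(U)^{-\lambda}=\sum_{\mu}\sum_{0\le l<d}\lambda^l(\mu_U/\mu)^\lambda\,C_{U,\mu,l}.\tag{3.3}
$$
Here $\mu$ runs through the eigenvalues of $M(U)$, and the $C_{U,\mu,l}$ are fixed matrices over $K$. Each scalar $\lambda^l(\mu_U/\mu)^\lambda$ has modulus at least $1$.

Fix $\varepsilon$, and take $g$, $s$ and a sequence of values of $h$ as in Condition (P). Write each word of period $r$ in (ii) as $U^\lambda U'$, with $|U|=r$ and $|U'|<r$, omitting $U^\lambda$ when $\lambda=0$. Discard the unused words of $\mathcal J$ and number the others. Along a subsequence, the two factorisations have a fixed pattern: only the exponents $\lambda\in[1,sh]$ and the words of $\mathcal J$ vary.

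Let $\theta$ and $\theta'$ be the products of the $\mu_U^\lambda$ over the two factorisations. By (2.1), after a further extraction, a fixed coordinate $\Lambda$ of
$$
\theta\psi_j\wedge\theta'\psi_{j'}=\theta M_j^{-1}v\wedge\theta'M_{j'}^{-1}v
$$
is non-zero. Lemma 2.1(i) gives $\theta\ll\|M_j\|$ and $\theta'\ll\|M_{j'}\|$, with constants depending on $g$ and $s$ but not on $h$. Hence, by Lemma 2.1(i) and (ii),
$$
|\Lambda|\ll|x_j\wedge x_{j'}|\ll e^{-cu}.\tag{3.4}
$$

Let $y$ list the entries of the matrices $M(J)^{-1}$ for $J\in\mathcal J$. It has at most $fd^2$ coordinates, which are integers bounded by $e^{c_1h}$, where $c_1>0$ depends only on $\alpha$. By (3.3),
$$
\Lambda=\sum_iP_i(y)\,t_i ,
$$
where the $P_i$ are fixed polynomials over $K$ of degree at most $2g$, and each $t_i$ is a product of at most $2s$ scalars from (3.3). Thus $|t_i|\ge1$, $\log H(t_i)=O(h)$ and $\log|\mathrm N_{K/\mathbf Q}(t_i)|=O(\log h)$.

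Proposition 3.1 gives, for large $h$,
$$
|\Lambda|\ge e^{-c_2gh}\ge e^{-c_2\varepsilon u},\qquad c_2=2^{fd^2+4}[K:\mathbf Q]\,c_1 .
$$
The constant $c_2$ does not depend on $\varepsilon$. Since $u\to\infty$, this contradicts (3.4) when $\varepsilon<c/c_2$. $\square$

## 4. Proofs of Theorems 1.1, 1.2 and 1.4

*Proof of Theorem 1.1.* Suppose that $\Delta(r,N)\le C\log N$ for infinitely many $N$, with $C>0$. Let $R\ge2$ be an integer. There are arbitrarily large $h$ with
$$
\Delta(r,Rh)-\Delta(r,h)\le2C\log R .
$$
Otherwise, summing along the powers of $R$ would give $\liminf\Delta(r,N)/\log N\ge2C$.

For such an $h$, cut $a_{h+1}\dots a_{Rh}$ after each index $n$ with $a_n\ne a_{n+r}$. We obtain at most $s_0=\lfloor2C\log R\rfloor+1$ words, each of period $r$. If the longest one begins with $a_{j+1}$, we get a repetition $(j,j+r,u)$ with
$$
u\ge(R-1)h/s_0-r .
$$
For large $h$, the prefixes of lengths $j$ and $j+r$ consist of $a_1\dots a_h$ followed by at most $s_0$ words of period $r$.

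Given $\varepsilon$, choose $R$ with $(R-1)/s_0>2/\varepsilon$. Then Condition (P) holds with $\mathcal J=\{a_1\dots a_h\}$, $f=g=1$ and $s=\max(R,s_0)$. This contradicts Theorem 3.2. $\square$

*Proof of Theorem 1.2.* Let $r$ be a common multiple of the lengths of the $U_k$, and let $N_k$ be the length of $U_1^{\lambda_1}\dots U_k^{\lambda_k}$. Only the last $r$ indices of each stretch can be breaks, so $\Delta(r,N_k)\le rk$. Since $N_k\ge\lambda_k$, the ratio $\Delta(r,N_k)/\log N_k$ is bounded along a subsequence. Theorem 1.1 applies. $\square$

*Proof of Theorem 1.4.* For some base $b$, the sequence $(a_{n+1},a_{n+1+r})_{n\ge0}$ is generated by an automaton that reads the most significant digit first and ignores leading zeros [4, Chapters 5 and 6]. Let $f$ be its number of states, all assumed reachable, and let $q(i)$ be the state reached on input $i$.

Call a state *quiet* if every state reachable from it, itself included, outputs two equal letters. The block
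$$
W(i,l)=a_{ib^l+1}\dots a_{(i+1)b^l}
$$
depends only on $l$ and $q(i)$. It has period $r$ if $q(i)$ is quiet.

We claim that a quiet state is reachable from every state. Suppose that none is reachable from $q(i)$. For every $l$ and every $i'\in[ib^l,(i+1)b^l)$, the state $q(i')$ is not quiet. So some block $W(i',l')$ with $l'<f$ contains an index $n$ with $a_n\ne a_{n+r}$. For a given $l'$, these blocks occupy disjoint positions. Hence
$$
\Delta\bigl(r,(i+1)b^{l+f}\bigr)\ge b^l/f\qquad(l\ge0),
$$
contrary to the hypothesis.

Consequently, from every state some input of length $f$ leads to a quiet state. At most $(b^f-1)^l$ integers $i<b^{fl}$ therefore have a non-quiet state, and such integers have density zero.

Given $\varepsilon$, choose a power $R$ of $b$ such that $g=\lfloor\varepsilon R\rfloor\ge1$ and at most $g$ integers $i<fR$ have a non-quiet state. Put $h=b^l$ and $u=Rh$. Among the first $f+1$ aligned blocks of length $u$, two are equal. This gives a repetition $(j,j',u)$ in which $j$ and $j'$ are multiples of $u$ and $j'\le fRh$.

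Cut the two prefixes into blocks $W(i,l)$, and let $\mathcal J$ be the set of these words. It has at most $f$ elements, and in each prefix all but at most $g$ blocks have period $r$. So Condition (P) holds with $s=fR$, and Theorem 3.2 applies. $\square$

## 5. Transcendence criterion for repetitive expansions

For $m=1$, Bugeaud [8] applies the Subspace Theorem to the four entries of $M_{j'}M_j^{-1}$; this matrix formulation is made explicit by Maucourant and Simon [16]. We use the same matrix. The following proposition deals with the exceptional subspaces. Its greedy choice of linear forms is the one used by Faltings and Wüstholz [12].

**Proposition 5.1.** *Let $L_1,\dots,L_N$ be independent linear forms on $\mathbf R^N$ with real algebraic coefficients. Let $z_\nu\in\mathbf Z^N\setminus\{0\}$ and $h_\nu\to\infty$, with $\log|z_\nu|=O(h_\nu)$. Assume that all $z_\nu$ lie in a rational subspace $S$, and that no proper rational subspace of $S$ contains $z_\nu$ for infinitely many $\nu$. Let $c_{i,\nu}$ and $\gamma_\nu$ be positive numbers such that:*

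(i) *the box $\Pi_\nu=\{z:|L_i(z)|\le c_{i,\nu}\text{ for all }i\}$ contains $z_\nu$ and $N$ independent integer points;*

(ii) *$L_1,\dots,L_k$ are independent on $S$, and $|L_i(z_\nu)|\le\gamma_\nu\min_lc_{l,\nu}$ for $i\le k$.*

*Then $\gamma_\nu^k\,c_{1,\nu}\cdots c_{N,\nu}\ge e^{-o(h_\nu)}$.*

*Proof.* Suppose that this product is at most $e^{-\varepsilon h_\nu}$ along a subsequence. We drop the index $\nu$. Put $c'_i=\min_lc_l$ for $i\le k$, and $c'_i=c_i$ otherwise. After extracting and renumbering, we may assume that $c'_1\le\dots\le c'_N$.

Let $I$ be the set of $i$ such that $L_i$ is independent of $L_1,\dots,L_{i-1}$ on $S$. It contains $1,\dots,k$. On $S$, every $L_l$ is a fixed combination of the $L_i$ with $i\in I$ and $i\le l$. So, for a fixed $\eta>0$,
$$
\{z\in S:|L_i(z)|\le\eta c'_i\text{ for }i\in I\}\subset\Pi .
$$
By van der Corput's form of Minkowski's theorem [9, Chapter III], a symmetric convex body in $S$ contains $\gg$ its volume many integer points. Thus
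$$
\operatorname{Card}(\Pi\cap\mathbf Z^N)\gg\prod_{i\in I}c'_i .
$$

On the other hand, by (i), the set $N\Pi$ contains a fundamental domain for $\mathbf Z^N$. Its translates by the integer points of $\Pi$ are disjoint and lie in $(N+1)\Pi$. Hence $\operatorname{Card}(\Pi\cap\mathbf Z^N)\ll c_1\cdots c_N$. It follows that
$$
\prod_{i\in I}|L_i(z)|\le\gamma^k\prod_{i\in I}c'_i\ll\gamma^kc_1\cdots c_N\le e^{-\varepsilon h}.
$$
Theorem 2.2, applied over $\mathbf Q$ in a basis of $S\cap\mathbf Z^N$, puts infinitely many $z_\nu$ in a proper rational subspace of $S$. This is a contradiction. $\square$

For $M\in\mathrm{GL}_d(\mathbf Z)$, put
$$
\kappa(M)=\frac{\|M^{-1}\|^m}{\|M\|}=\prod_{i=2}^d\frac{\sigma_i}{\sigma_d}.
$$
Then
$$
\sigma_2\le\sigma_2/\sigma_d\le\kappa,\qquad\sigma_1\sigma_2^m\le\kappa^{m-1}.\tag{5.1}
$$

**Theorem 5.2.** *Let $\alpha$ be algebraic, with an expansion that is bounded and not ultimately periodic. Then, for $0\le j<j'$ and $j'\to\infty$,*
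$$
|x_j\wedge x_{j'}|\ \kappa(M_j)^d\,\kappa(M_{j'})^{(m-1)d}\ge e^{-o(j')}.
$$

For $m=1$ we have $\kappa=1$, and we recover the repetition criterion of [8] for bounded partial quotients.

*Proof.* Take a sequence of pairs for which the left side is at most $e^{-\varepsilon j'}$. Put $Z=M_{j'}M_j^{-1}\in\mathbf Z^{d^2}$. Let $S$ be a rational subspace of least dimension containing $Z$ for infinitely many pairs, and keep only those pairs.

Let $v_1=v,v_2,\dots,v_d$ be a real algebraic basis of $\mathbf R^d$, with dual basis $\ell_1,\dots,\ell_d$. Consider the $d^2$ independent forms $L_{ab}(X)=\ell_aXv_b$. If $\|Y\|\le1$, then
$$
|L_{ab}(M_{j'}YM_j^{-1})|\le|\ell_aM_{j'}|\,|M_j^{-1}v_b| .\tag{5.2}
$$
By Lemma 2.1, this is at most $c_{ab}=Cp_aq_b$, where $C$ is a constant and
$$
p_1=\sigma_1(M_{j'}),\quad p_a=\sigma_2(M_{j'}),\quad q_1=\sigma_1(M_j)^{-1},\quad q_b=\sigma_d(M_j)^{-1}\qquad(a,b\ge2).
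$$
Taking for $Y$ the identity and the $d^2$ matrix units verifies condition (i) of Proposition 5.1. By (5.1),
$$
\prod_{a,b}c_{ab}\ll\kappa(M_j)^d\,\kappa(M_{j'})^{(m-1)d}.\tag{5.3}
$$

The smallest $c_{ab}$ is $c_{21}$. For $a\ge2$, the row $\ell_aM_{j'}$ vanishes at $x_{j'}$, so
$$
|L_{a1}(Z)|=|\ell_aM_{j'}\psi_j|\ll c_{21}\,|x_j\wedge x_{j'}|.\tag{5.4}
$$
By (2.1), the vector $Zv$ is not proportional to $v$. Hence some $L_{a1}$ with $a\ge2$ is non-zero on $S$. Proposition 5.1 with $k=1$ and $h=j'$ gives a contradiction. $\square$

*Proof of Theorem 1.5.* Put $\beta=B^{1/m}$, $w_1=1$, and $w_i=\beta^{d-i}$ for $2\le i\le d$. We have
$$
M(a_n)^{-1}y=(y_d,\ y_1-a_n^{(1)}y_d,\ \dots,\ y_m-a_n^{(m)}y_d)^T .
$$
So $M(a_n)^{-1}$ has operator norm at most $(E+1)\beta$ for the norm $\max_i|y_i|/w_i$. For every factor $W$, the upper left entry of $M(W)$ is at least $B^{|W|}$. Therefore
$$
\kappa(M(W))\ll(E+1)^{m|W|}.
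$$

Suppose that $p(n)\le Cn$ for infinitely many $n$. Then $C\ge1$ by the Morse–Hedlund theorem. For each such $n$, the pigeonhole principle gives a repetition $(j,j',n)$ with $j'\le Cn$. We have $j'\to\infty$, because $\mathbf a$ is not ultimately periodic. By Lemma 2.1(ii) and (5.1),
$$
|x_j\wedge x_{j'}|\ll(E+1)^{mn}B^{-n}.
$$
Theorem 5.2 now gives
$$
\log B\le(m+m^2dC)\log(E+1)\le d^3C\log(E+1).\qquad\square
$$

We turn to dimension two. A word is *linearly recurrent* if, for some $C$, every factor of length $n$ occurs in every factor of length $Cn$. We need three known results.

- **Paley and Ursell [18]** (see also [1, Section 2.1]). For $m=2$, the $2\times2$ minors of $M_n$ are $O(\|M_n\|)$. That is, $\sigma_2(M_n)\ll1$.
- **Lenz [14].** Let $F$ be a real function on the factors of a linearly recurrent word, with $F(WW')\le F(W)+F(W')$. Then $F(W)/|W|$ has a limit as $|W|\to\infty$.
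- **The deterministic Oseledets theorem [21, Section 1].** Let $M_n$ be the successive products of a bounded sequence of matrices. If all the limits $\chi_i=\lim n^{-1}\log\sigma_i(M_n)$ exist, then, for every non-zero row $\ell$, the limit of $n^{-1}\log|\ell M_n|$ exists and equals some $\chi_i$.

**Theorem 5.3.** *Let $\alpha\in\mathbf R^2$ have a linearly recurrent expansion that is not ultimately periodic. Assume that, for some $\omega>3/2$, the triple $(0,n,\lfloor\omega n\rfloor)$ is a repetition for infinitely many $n$. Then $\alpha$ is transcendental.*

*Proof.* The expansion is bounded, being linearly recurrent. Lenz's theorem, applied to $\log\|M(W)\|$ and $\log\|\wedge^2M(W)\|$, shows that $\chi_1\ge\chi_2\ge\chi_3$ exist. Their sum is zero, $\chi_1>0$, and $\chi_2\le0$ by the Paley–Ursell inequality. Put
$$
\delta=\chi_1-\chi_2,\qquad\delta'=\chi_2-\chi_3=\chi_1+2\chi_2 .
$$
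Then $\delta>0$ and $0\le\delta'\le\delta$.

Assume that $\alpha$ is algebraic. We use the proof of Theorem 5.2 with $j=0$, $j'=n$ and $Z=M_n$, choosing $S$ and a subsequence as there. Write $u=\lfloor\omega n\rfloor$. By (5.3) and Lemma 2.1(ii),
$$
\prod_{a,b}c_{ab}\le e^{3\delta'n+o(n)},\qquad|x_0\wedge x_n|\le e^{-\omega\delta n+o(n)}.\tag{5.5}
$$

If $L_{21}$ and $L_{31}$ are independent on $S$, then (5.4), (5.5) and Proposition 5.1 with $k=2$ give $3\delta'\ge2\omega\delta$. This is false.

So these two forms are dependent on $S$, and the dependence can be taken with real algebraic coefficients. After changing $\ell_2$ and $\ell_3$, we may assume that $L_{31}$ vanishes on $S$. By (2.1), $L_{21}$ does not. Let
$$
\chi=\lim_{l\to\infty}l^{-1}\log|\ell_3M_l| .
$$
By Lemma 2.1(iii), $\chi$ is $\chi_2$ or $\chi_3$.

• *First case: $\chi=\chi_3$.* By (5.2), we may replace $p_3$ by $|\ell_3M_n|$ in the definition of the box. For the new box,
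$$
\prod_{a,b}c_{ab}=e^{o(n)},\qquad\min_{a,b}c_{ab}=e^{\chi_3n+o(n)}.
$$
From (5.4) and (5.5) we have $|L_{21}(Z)|\le e^{(\chi_2-\omega\delta)n+o(n)}$. Proposition 5.1 with $k=1$ gives $\delta'\ge\omega\delta$, which is false.

• *Second case: $\chi=\chi_2$.* We keep the original box. Put $A=M_{n+u}=M_nM_u$. The vectors $Ax_u$ and $Ax_{n+u}$ are proportional to $Zv$ and $v$, so both are annihilated by $\ell_3$. Their cross product is therefore $\xi\ell_3^T$ for some real $\xi$. The identity
$$
(Ax\times Ax')^TA=(\det A)(x\times x')^T
$$
gives $|\xi|\,|\ell_3A|\le1$. Using Lemma 2.1(i) and $2\chi_1+\chi_2=\delta+\delta'$, we get
$$
|L_{21}(Z)|\ll|Zv\wedge v|\ll\frac{\|M_n\|}{\|A\|^2\,|\ell_3A|}=e^{(\chi_3-\omega(\delta+\delta'))n+o(n)}.
$$
Since $\min c_{ab}=e^{\chi_2n+o(n)}$, Proposition 5.1 with $k=1$ and (5.5) give $2\delta'\ge\omega(\delta+\delta')$. This is false as well. $\square$

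*Proof of Theorem 1.3.* Put $n_k=|S_k|$. For $k\ge2$, the word $S_{k+1}S_k$ is a prefix of $\mathbf a$. By induction, it differs from $S_kS_{k+1}$ only in its last two letters. Thus $(0,n_k,n_{k+1}-2)$ is a repetition. Moreover, the inequality $n_{k+1}\ge n_k+n_{k-1}$ gives
$$
\limsup_{k\to\infty}\frac{n_{k+1}}{n_k}\ge\frac{1+\sqrt5}2>\frac32 .
$$

If $(e_k)$ is bounded, then $\mathbf a$ is linearly recurrent [17], and Theorem 5.3 applies.

Otherwise $n_{k+1}/n_k$ is unbounded. We have $|x_0\wedge x_{n_k}|\ll e^{-cn_{k+1}}$ and $\kappa(M_{n_k})\le e^{O(n_k)}$. By Theorem 5.2, $\alpha$ cannot be algebraic. $\square$

## 6. Concluding remarks

Theorems 3.2 and 5.2 use little about the Jacobi–Perron algorithm. They require a finite set of non-negative unimodular matrices, the positivity of all sufficiently long products along the word, and (2.1). They therefore hold, together with Theorems 1.1, 1.2 and 1.4, for any deterministic multidimensional algorithm along expansions with these properties.

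The case of general automatic expansions remains open for $m\ge2$. So does the case of all Sturmian words with arbitrary intercept. The obstacle is the factor $\kappa$ in Theorem 5.2. The algebraicity of $\alpha$ determines the most expanded direction of $M_n$, but gives no algebraic description of the other singular directions.
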